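\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,times,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\bG}{\boldsymbol G}
\newcommand{\vD}{{\vec\Delta}}
\newcommand{\vn}{{\vec n}}
\newcommand{\vt}{{\vec t}}
\newcommand{\vy}{\vec y}
\newcommand{\eps}{\varepsilon}
\newcommand{\ups}{\upsilon}
\newcommand{\ii}{\mathrm i}
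\newcommand{\de}{\mathrm d}
\newcommand{\sph}{\mathrm{sp}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Crt}{\mathsf{Crt}}
\newcommand{\KR}{\mathsf{KR}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}

\title{A Short Proof of Strong Topological Trivialization\\ for Multi-Species Spherical Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Huang and Sellke on the landscapes of $r$-species spherical spin glasses. These locate the threshold for annealed trivialization, and show that beyond it there are exactly $2^r$ critical points, all well-conditioned, with every approximate critical point close to one of them.

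The main tool is a Mehler-type generating function for the second moment of the Hessian determinant. A single term of this series bounds the Kac--Rice integrand, so that no asymptotic formula for random determinants is needed. A volume estimate then controls approximate critical points, and a deformation to a linear function counts the exact ones. We also obtain an elementary formula for the total annealed complexity on both sides of the threshold.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

This paper concerns the Hamiltonian $H_N$ of a multi-species spherical spin glass, a Gaussian random function on a product of $r$ high-dimensional spheres. Huang and Sellke \cite{HS23} found the external field strength at which the expected number of its critical points stops growing exponentially. They proved that beyond this threshold the landscape is as simple as the topology of the domain allows, in a robust sense which they call \emph{strong topological trivialization}. Our purpose is to give a much shorter proof of these results.

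\paragraph*{Landscape Complexity}

The Kac--Rice formula reduces expected counts of critical points to expected absolute determinants of random matrices. For one species the matrix is a shifted GOE and exact formulas are available \cite{Fyo04,ABC13,AB13}. Trivialization in that setting was studied in \cite{FLD14,Fyo15,BCNS22}. For several species the matrix has a block variance profile. Its determinant was computed to leading exponential order in \cite{BBM22} in terms of the vector Dyson equation, and this was applied to bipartite models in \cite{McK24,Kiv23}.

The argument of \cite{HS23}, which is the only earlier proof we know for general $r$, starts from these asymptotics. It develops a boundary theory for the Dyson equation in order to classify the roughly $3^r$ stationary points of a non-concave complexity functional. It passes to approximate critical points by resampling the disorder and analyzing a conditional Dyson equation, and it proves uniqueness by a recursion over shrinking bands. Positivity of the complexity below the threshold is deduced from an approximate message passing algorithm \cite{HS24}.

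\paragraph*{Our Results}

Theorems~\ref{thm:annealed} and~\ref{thm:landscape} below contain the two main theorems of \cite{HS23}, namely Theorems 1.5 and 1.6 there. Their proof uses none of the ingredients just listed. Besides textbook tools, it relies only on well-posedness of the Dyson equation and on convergence of the spectrum of a single Gaussian block matrix, which are recalled in Subsection~\ref{subsec:rmt}. These enter because the theorems describe the limiting Hessian spectrum, and we also use them to see that this spectrum avoids $0$. The formula \eqref{eq:Sigma} for the total complexity is a by-product which we have not found in the literature.

\paragraph*{Proof Techniques}

First, we sum the second moment of the Hessian determinant over all possible dimensions of the species, with weights $t_1,\dots,t_r$. The sum has a closed form (Proposition~\ref{prop:mehler}). Its terms are nonnegative, so every $\vt$ in the domain of convergence gives a bound on the Kac--Rice integrand. The choice $\vt=\vec1$ is allowed exactly when the field is above the threshold, and it cancels the Gaussian density in the integrand. Differentiating in $\vt$ then singles out the $2^r$ possible types of critical point. For $r=1$ the generating function is due to K\"osters \cite[Lemma 2.3]{Kos08}. Our derivation follows Foata's proof of the Mehler formula \cite{Foa78}; see \cite{BLP24} for a related enumeration. Second moments of characteristic polynomials were studied for band matrices in \cite{Shc14}, and were used in single-species Kac--Rice computations in \cite{SZ21}.

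Second, an approximate critical point is surrounded by an ellipsoid of approximate critical points, whose volume is inversely proportional to a regularized Hessian determinant. Markov's inequality therefore bounds the probability of an atypical approximate critical point by a regularized Kac--Rice integral, and the same generating function bounds this integral. The cancellation of a local volume against a determinant also underlies \cite[Section 5]{HS23}. Here it takes place in a deterministic inequality, with no resampling.

Third, we deform $H_N$ to its linear part. No critical point degenerates along the way, so their number, types and indices agree with those of a linear function. This deformation is used in \cite[Subsection 6.6]{HS23} to compute the indices once the critical points have been counted. We observe that it also counts them.

\subsection{The Model}

We use the setting of \cite{HS23}. Fix $\lambda_1,\dots,\lambda_r>0$ with sum $1$. Partition $\{1,\dots,N\}$ into $r$ species of sizes $N_s$ with $N_s/N\to\lambda_s$. Let $s(i)$ be the species of the index $i$, and let $\bx_s$ be the part of $\bx\in\R^N$ in species $s$. The state space and the overlaps are
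\[
\cS_N=\{\bx\in\R^N:\|\bx_s\|^2=\lambda_sN\text{ for all }s\},\qquad
R_s(\bx,\bsig)=\frac{\la\bx_s,\bsig_s\ra}{\lambda_sN}.
\]
For $k\ge1$ let $\Gamma^{(k)}=(\gamma_{s_1,\dots,s_k})$ be a symmetric tensor with nonnegative entries, with $\sum_k2^k\|\Gamma^{(k)}\|_\infty<\infty$. Let the tensors $\bG^{(k)}\in(\R^N)^{\otimes k}$ have i.i.d.\ standard Gaussian entries, and put
\[
H_N=\sum_{k\ge1}H_{N,k},\qquad
H_{N,k}(\bx)=N^{-(k-1)/2}\sum_{i_1,\dots,i_k}\gamma_{s(i_1),\dots,s(i_k)}\,\bG^{(k)}_{i_1,\dots,i_k}\,x_{i_1}\cdots x_{i_k}.
\]
Then $\E H_N(\bx)H_N(\bsig)=N\xi(\vec R(\bx,\bsig))$, where
\[
\xi(\vec a)=\sum_{k\ge1}\sum_{s_1,\dots,s_k}\gamma_{s_1,\dots,s_k}^2\prod_{j=1}^k\lambda_{s_j}a_{s_j}.
\]
Write $\xi'=\nabla\xi(\vec1)\in\R^r$ and $\xi''=\nabla^2\xi(\vec1)\in\R^{r\times r}$. We call $\xi$ \textbf{non-degenerate} if all entries of $\Gamma^{(1)}$ and $\Gamma^{(2)}$ are positive. (In \cite{HS23} this is required of $\Gamma^{(3)}$ as well.) Positivity of $\Gamma^{(1)}=(\gamma_s)_s$ is assumed throughout. Positivity of $\Gamma^{(2)}$ is used only for the lower bound in Subsection~\ref{subsec:total}.

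\subsection{Notations and Conventions}

Let $n_s=N_s-1$ and $n=N-r=\dim\cS_N$. On tangent spaces we use orthonormal bases having $n_s$ vectors in species $s$. For $\vec a\in\mathbb C^r$, let $D(\vec a)$ be the diagonal matrix with entries $a_{s(i)}$. We write $\nabla_\sph$ for covariant derivatives on $\cS_N$, and define the radial derivative by
\[
(\nabla_\rad H_N(\bx))_s=\frac{\la\bx_s,(\nabla H_N(\bx))_s\ra}{N\sqrt{\lambda_s}}.
\]
With $\Lambda=\diag(\vec\lambda)$, and with $W(\bx)$ the restriction of the Euclidean Hessian to the tangent space, we have
\begin{equation}\label{eq:hessian}
\nabla^2_\sph H_N(\bx)=W(\bx)-D\big(\Lambda^{-1/2}\nabla_\rad H_N(\bx)\big).
\end{equation}

A point $\bx\in\cS_N$ is \textbf{$\eps$-critical} if $\|\nabla_\sph H_N(\bx)\|\le\eps\sqrt N$, and is an \textbf{$\eps$-ground state} if $H_N(\bx)\ge\max_{\cS_N}H_N-\eps N$. It is \textbf{$C$-well-conditioned} if the eigenvalues of $\nabla_\sph^2H_N(\bx)$ have absolute values in $[1/C,C]$. We denote the empirical spectral measure of a matrix $M$ by $\widehat\mu(M)$, the quadratic Wasserstein distance by $\mathbb W_2$, and the Hausdorff distance by $d_{\mathcal H}$.

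Constants $C$ depend only on $(\vec\lambda,\xi)$ unless indicated, and may change from line to line. ``With probability $1-e^{-cN}$'' means with at least this probability for large $N$, where $c>0$ may depend on all fixed parameters.

\subsection{Main Results}

\begin{definition}
The mixture $\xi$ is \textbf{super-solvable} if $\diag(\xi')\succeq\xi''$, and \textbf{strictly super-solvable} if $\diag(\xi')\succ\xi''$. If it is not super-solvable, it is \textbf{strictly sub-solvable}.
\end{definition}

For each sign pattern $\vD\in\{-1,1\}^r$, put
\[
E(\vD)=\sum_s\Delta_s\sqrt{\lambda_s\xi'_s},\qquad
R_s(\vD)=\Delta_s\gamma_s\sqrt{\frac{\lambda_s}{\xi'_s}},\qquad
x_s(\vD)=\Delta_s\sqrt{\xi'_s}+\sum_{s'}\Delta_{s'}\sqrt{\frac{\lambda_{s'}}{\lambda_s}}\,\frac{\xi''_{s,s'}}{\sqrt{\xi'_{s'}}}.
\]
Let $\mu(\vD)$ be the probability measure defined by the Dyson equation \eqref{eq:dyson} below, and let $S(\vD)$ be its support.

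\begin{definition}\label{def:good}
A point $\bx\in\cS_N$ is \textbf{$(\eps,\vD)$-good} if each of the five quantities
\begin{gather*}
|H_N(\bx)/N-E(\vD)|,\qquad\|\vec R(\bG^{(1)},\bx)-\vec R(\vD)\|_\infty,\qquad\|\nabla_\rad H_N(\bx)-\vec x(\vD)\|_\infty,\\
\mathbb W_2\big(\widehat\mu(\nabla^2_\sph H_N(\bx)),\mu(\vD)\big),\qquad d_{\mathcal H}\big(\spec(\nabla^2_\sph H_N(\bx)),S(\vD)\big)
\end{gather*}
is at most $\eps$. It is \textbf{$\eps$-good} if this holds for some $\vD$.
\end{definition}

Let $\Crt_N^{\rm tot}$ be the set of critical points of $H_N$, and let $\Crt_N^{{\rm bad},\eps}$ consist of those that are not $\eps$-good. Define
\begin{equation}\label{eq:Sigma}
\Sigma(\xi)=\min\Big\{\frac12\sum_s\lambda_s\log a_s\;:\;\vec a\in[1,\infty)^r,\ \diag\big((a_s\xi'_s)_s\big)\succeq\xi''\Big\}.
\end{equation}
The minimum is attained, and it vanishes exactly when $\vec a=\vec1$ is feasible, that is, when $\xi$ is super-solvable.

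\begin{theorem}\label{thm:annealed}
For non-degenerate $\xi$ we have $\lim_{N\to\infty}\frac1N\log\E|\Crt_N^{\rm tot}|=\Sigma(\xi)$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $\xi$ is super-solvable, this limit is $0$.
\item If $\xi$ is strictly super-solvable, then $\limsup_{N\to\infty}\frac1N\log\E|\Crt_N^{{\rm bad},\eps}|<0$ for every $\eps>0$.
\item If $\xi$ is strictly sub-solvable, the limit is positive.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:landscape}
Let $\xi$ be strictly super-solvable. There are $C,\eps_0>0$ such that for every $\ups\in(0,\eps_0]$ the following holds with probability $1-e^{-cN}$. The function $H_N$ has exactly $2^r$ critical points $(\bx_\vD)_{\vD\in\{-1,1\}^r}$. Their mutual distances are at least $\sqrt N/C$, and $\bx_\vD$ is the unique $(\ups,\vD)$-good critical point. Moreover, for all $\eps\in[0,\eps_0]$:
\begin{enumerate}[label=(\alph*)]
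\item Every $\eps$-critical point is $C$-well-conditioned and lies within distance $C\eps\sqrt N$ of some $\bx_\vD$.
\item The Hessian $\nabla^2_\sph H_N(\bx_\vD)$ has exactly $\sum_{s:\Delta_s=-1}(N_s-1)$ positive eigenvalues.
\item Every $\eps$-ground state lies within distance $C\sqrt{\eps N}$ of $\bx_{\vec1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
We have corrected two misprints in the statements of \cite{HS23}. There the factor $\sqrt{\lambda_s}$ is missing from $R_s(\vD)$, and $N_s$ appears in place of $N_s-1$ in the index. Both corrections can be checked when $H_N$ is linear.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

We will work with the symmetric matrix
\[
B=\diag(\xi')^{-1/2}\,\xi''\,\diag(\xi')^{-1/2}.
\]
Its entries are nonnegative, so its operator norm is its largest eigenvalue. Strict super-solvability says that $\|B\|_\op<1$, and the constraint in \eqref{eq:Sigma} reads $\diag(\vec a)\succeq B$.

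\subsection{Local Behavior of $H_N$}

The two lemmas here are standard. Fix $\bsig\in\cS_N$, write $W=W(\bsig)$, and set $Y_s=\sqrt{\lambda_s/\xi'_s}\,(\nabla_\rad H_N(\bsig))_s$. Under this rescaling, the radial derivative $\vec x(\vD)$ becomes
\begin{equation}\label{eq:yDelta}
\vy(\vD)=(I+B)\big(\Delta_s\sqrt{\lambda_s}\big)_s.
\end{equation}

\begin{lemma}\label{lem:laws}
The centered Gaussian variables $\nabla_\sph H_N(\bsig)$, $W$ and $(H_N(\bsig),\vec R(\bG^{(1)},\bsig),\vec Y)$ are independent, with laws that do not depend on $\bsig$.
\begin{enumerate}[label=(\alph*)]
\item The coordinates of $\nabla_\sph H_N(\bsig)$ are independent, with variance $\xi'_s/\lambda_s$ in species $s$.
\item The entries $(W_{ij})_{i\le j}$ are independent, with $\E W_{ij}^2=(1+\delta_{ij})\,\xi''_{s(i),s(j)}/(N\lambda_{s(i)}\lambda_{s(j)})$.
\item The covariance of $\vec Y$ is $(I+B)/N$, and it is positive definite. Given $\vec Y=(I+B)\vec w$, the variables $H_N(\bsig)/N$ and $R_s(\bG^{(1)},\bsig)$ have means $\sum_s\sqrt{\xi'_s}\,w_s$ and $\gamma_sw_s/\sqrt{\xi'_s}$, and variances $O(1/N)$.
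\end{enumerate}
\end{lemma}

\begin{proof}
By rotational invariance, take each $\bsig_s$ along a coordinate axis. The three variables then depend on the entries of the $\bG^{(k)}$ having respectively one, two and no indices off these axes, so they are independent. Differentiating $N\xi(\vec R(\cdot,\cdot))$ gives (a), (b), the covariance of $\vec Y$, and $\E[H_N(\bsig)Y_s]=\sqrt{\xi'_s}$. The term $H_{N,1}$ contributes independent non-degenerate Gaussians to the coordinates of $\vec Y$, so $I+B\succ0$. It also gives $\E[R_s(\bG^{(1)},\bsig)Y_{s'}]=\delta_{ss'}\gamma_s/(N\sqrt{\xi'_s})$. The conditional means follow by linear regression, and the unconditional variances are already $O(1/N)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
There are a constant $L$ and an event $K_N$ of probability $1-e^{-cN}$ on which
\[
\sum_{k\ge1}\|\nabla_\sph^jH_{N,k}(\bx)\|_\op\le LN^{1-j/2}\qquad(\bx\in\cS_N,\ j=0,1,2,3),
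\]
and the five quantities in Definition~\ref{def:good} are $L/\sqrt N$-Lipschitz functions of $\bx$ in the geodesic distance.
\end{lemma}

\begin{proof}
Let $A_k$ be the tensor with entries $\gamma_{s(i_1),\dots,s(i_k)}\bG^{(k)}_{i_1,\dots,i_k}$. Its norm as a $k$-linear form is at most twice its maximum over $k$-tuples from a $\frac1{2k}$-net of the unit sphere, and there is such a net with at most $(1+4k)^N$ points. By a union bound, $\|A_k\|_\op\le Ck\|\Gamma^{(k)}\|_\infty\sqrt N$ except with probability $e^{-2kN}$. Let $K_N$ be the event that this holds for every $k$. On $K_N$ we have $\|\bG^{(1)}\|\le C\sqrt N$, and the $j$-th Euclidean derivative of $H_{N,k}$ on $\cS_N$ has norm at most $Ck^{j+1}\|\Gamma^{(k)}\|_\infty N^{1-j/2}$. This is summable in $k$. The covariant bounds follow because the spheres have radii of order $\sqrt N$. The Lipschitz claim follows from these bounds and Weyl's inequality.
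\end{proof}

By the Borel--Cantelli lemma in $k$, the same estimate shows that $H_N$ is almost surely smooth.

\subsection{Input from Random Matrix Theory}\label{subsec:rmt}

Let $\mathbb H$ be the open upper half-plane. The vector Dyson equation associated with $\vD$ is
\begin{equation}\label{eq:dyson}
-\frac1{m_s}=z+\frac{x_s(\vD)}{\sqrt{\lambda_s}}+\sum_{s'}\frac{\xi''_{s,s'}}{\lambda_s}\,m_{s'},\qquad s=1,\dots,r.
\end{equation}
We use the following published results.
\begin{enumerate}[label=(R\arabic*)]
\item For each $z\in\mathbb H$, equation \eqref{eq:dyson} has a unique solution $\vec m(z)\in\mathbb H^r$. Each $m_s$ is the Stieltjes transform of a compactly supported probability measure $\mu_s$ \cite{HRS07}, \cite[Proposition 2.1]{AEK17}. We set $\mu(\vD)=\sum_s\lambda_s\mu_s$.
\item With $W$ as in Lemma~\ref{lem:laws}(b), the empirical spectral measure of $M_\vD=W-D(\Lambda^{-1/2}\vec x(\vD))$ converges weakly in probability to $\mu(\vD)$. This is \cite[Theorem 3.2]{AZ06}, with the species as colors.
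\item Let $G$ be an $n\times n$ GOE matrix with off-diagonal variance $1/n$. Let $P_1,\dots,P_r$ be complementary coordinate projections whose normalized ranks have positive limits. Then the spectrum of any fixed self-adjoint polynomial in $G,P_1,\dots,P_r$ converges in probability, in $d_{\mathcal H}$, to the support of its limiting spectral measure. This is a special case of the strong asymptotic freeness of GOE and deterministic matrices \cite[Section 4]{FSW21}; the GUE version is due to Male \cite{Mal12}.
\end{enumerate}

\begin{lemma}\label{lem:spectrum}
For every $\eps>0$, with probability $1-e^{-cN}$ both $\mathbb W_2(\widehat\mu(M_\vD),\mu(\vD))$ and $d_{\mathcal H}(\spec(M_\vD),S(\vD))$ are at most $\eps$.
\end{lemma}

\begin{proof}
We can write $W=\sqrt{n/N}\sum_{s,s'}(\xi''_{s,s'}/\lambda_s\lambda_{s'})^{1/2}P_sGP_{s'}$. Thus $M_\vD$ is a polynomial as in (R3), up to an error of norm $O(\|G\|_\op/N)$. By (R2) and (R3), both distances tend to $0$ in probability. By Weyl's inequality both are $C/\sqrt N$-Lipschitz functions of the standard Gaussians defining $W$, so Gaussian concentration gives the claim.
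\end{proof}

The next fact is \cite[Lemma 4.3]{HS23}. We give a direct version of the inverse function argument used there.

\begin{lemma}\label{lem:gap}
If $\xi$ is strictly super-solvable, then $0\notin S(\vD)$ for every $\vD$.
\end{lemma}

\begin{proof}
Write \eqref{eq:dyson} as $\lambda_sz+\sqrt{\lambda_s}\,x_s(\vD)=-\lambda_s/m_s-(\xi''\vec m)_s$. At $z=0$ it is solved by $m_s=-\Delta_s\sqrt{\lambda_s/\xi'_s}$, and the Jacobian of the right side at this point is $\diag(\xi')-\xi''\succ0$. Hence this solution extends to a holomorphic solution $\vec u(z)$ near $0$, which is real for real $z$. The vector
\[
\vec u\,'(0)=\diag(\xi')^{-1/2}\Big(\sum_{k\ge0}B^k\Big)\diag(\xi')^{-1/2}\,\vec\lambda
\]
has positive entries, so $\vec u(z)\in\mathbb H^r$ for small $z\in\mathbb H$. For such $z$, uniqueness in (R1) gives $\vec u(z)=\vec m(z)$. Thus $\vec m$ has real boundary values on an interval around $0$, and by Stieltjes inversion no $\mu_s$ has mass there.
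\end{proof}

\paragraph*{Organization}

In Section~\ref{sec:det} we compute the generating function and use it to bound Kac--Rice integrals. Section~\ref{sec:annealed} proves Theorem~\ref{thm:annealed}. Section~\ref{sec:approx} shows that all approximate critical points are good, and Section~\ref{sec:locate} deduces Theorem~\ref{thm:landscape}.

\section{Moments of the Hessian Determinant}\label{sec:det}

In this section we bound the Kac--Rice integrand by the exponential of an explicit quadratic function.

\subsection{A Mehler Formula for Block Matrices}

For this subsection $\vn$ ranges over $\mathbb Z_{\ge0}^r$, and we write $\vn!=\prod_sn_s!$ and $\vt^{\,\vn}=\prod_st_s^{n_s}$. Let $Z_\vn$ be a symmetric matrix with $n_s$ indices of species $s$, whose entries on and above the diagonal are independent centered Gaussians with
\[
\E Z_{ij}^2=(1+\delta_{ij})\,b_{ij},\qquad b_{ij}=B_{s(i),s(j)}.
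\]
The empty determinant is $1$. Call $\vt\in(0,\infty)^r$ \textbf{admissible} if $T=\diag(\vt\,)$ satisfies $T^{-1}\succ B$. Since $B$ has nonnegative entries, this means that $TB$ has spectral radius less than $1$. In particular $T^{-1}\pm B\succ0$.

\begin{proposition}\label{prop:mehler}
Let $\vt$ be admissible, let $\vy,\vec q\in\R^r$, and put $X_\vn=Z_\vn-D(\vy+\ii\vec q\,)$. Then
\begin{align}
\sum_\vn\frac{\vt^{\,\vn}}{\vn!}\,|\E\det X_\vn|^2
&=\frac{\exp\big(\la\vy,(T^{-1}+B)^{-1}\vy\ra+\la\vec q,(T^{-1}-B)^{-1}\vec q\,\ra\big)}{\det(I-TB)^{1/2}\det(I+TB)^{1/2}},\label{eq:mehler1}\\
\sum_\vn\frac{\vt^{\,\vn}}{\vn!}\,\E|\det X_\vn|^2
&=\det(I-TB)^{-2}\sum_\vn\frac{\vt^{\,\vn}}{\vn!}\,|\E\det X_\vn|^2.\label{eq:mehler2}
\end{align}
\end{proposition}

\begin{proof}
Expand $\det X_\vn$ as a sum over permutations $\pi$, and its conjugate as a sum over permutations $\pi'$. For either series, the term of a pair $(\pi,\pi')$ factors over the orbits of the group generated by $\pi$ and $\pi'$. By the exponential formula for labelled structures, each series is therefore the exponential of its restriction to \emph{connected} pairs, meaning those with exactly one orbit. We count connected pairs by listing their $k$ indices in order. Each word $(s_1,\dots,s_k)$ containing $n_s$ letters $s$ arises from $\vn!$ listings, so the weight $\vt^{\,\vn}/\vn!$ turns a sum over listings into a sum over words with weight $t_{s_1}\cdots t_{s_k}$. All the sums below converge absolutely by admissibility.

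We begin with \eqref{eq:mehler1}. A cycle of length at least $3$ uses each of its entries once, so only involutions contribute to $\E\det X_\vn$. A transposition $(ij)$ contributes $-b_{ij}$. A fixed point of species $s$ contributes $-z_s$ in $\pi$ and $-\bar z_s$ in $\pi'$, where $\vec z=\vy+\ii\vec q$. The transpositions of a connected pair alternate between $\pi$ and $\pi'$ along a cycle or a path.

\emph{Cycles.} An alternating cycle has even length $k\ge2$, positive sign, and $k$ listings that begin with an edge of $\pi$. Cycles therefore contribute
\[
\sum_{k\text{ even}}\frac1k\tr (TB)^k=-\frac12\log\det(I-TB)-\frac12\log\det(I+TB).
\]

\emph{Paths.} A path on $k\ge1$ indices is described in exactly two ways by a listing together with a choice of permutation fixing the first index. The two ends are fixed by different permutations if $k$ is odd, and by the same permutation if $k$ is even. Let $Q_k=T(BT)^{k-1}$, a symmetric matrix. The contribution is $\vec z^{\,\top}Q_k\bar{\vec z}$ for odd $k$ and $-\operatorname{Re}(\vec z^{\,\top}Q_k\vec z\,)$ for even $k$. In both cases it equals
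\[
(-1)^{k-1}\la\vy,Q_k\vy\ra+\la\vec q,Q_k\vec q\,\ra.
\]
Summing over $k$ gives the exponent in \eqref{eq:mehler1}, which proves that identity.

For \eqref{eq:mehler2} we determine which connected pairs have a different weight in $\E|\det X_\vn|^2$. A term vanishes unless every off-diagonal entry occurs in it an even number of times. So if one permutation has a cycle of length $k\ge3$, the other contains the same cycle or its reverse, and by connectedness there are no other indices. Such pairs have positive sign. With two choices of orientation for $\pi'$ and $k$ listings of $\pi$, they add $\frac2k\tr(TB)^k$. In a connected pair of involutions the two monomials share no entry, except in two cases. For a common fixed point, $\E|X_{ii}|^2=|z_{s(i)}|^2+2b_{ii}$. For a common transposition, $\E Z_{ij}^4=b_{ij}^2+2b_{ij}^2$. The extra terms add $\frac2k\tr(TB)^k$ for $k=1$ and $k=2$ respectively. The total addition is $\sum_{k\ge1}\frac2k\tr(TB)^k=-2\log\det(I-TB)$.
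\end{proof}

\subsection{Application to Kac--Rice Integrals}

We return to $n_s=N_s-1$. By Lemma~\ref{lem:laws}(a), the density of $\nabla_\sph H_N(\bsig)$ attains its maximum $p_N=\prod_s(2\pi\xi'_s/\lambda_s)^{-n_s/2}$ at the origin. Let $\cB_\eps$ be the event that our fixed point $\bsig$ is not $\eps$-good, and let $\Omega$ be the sure event. For $\cE\in\{\Omega,\cB_\eps\}$ and $\eta\ge0$, define
\[
\KR_\eta(\cE)=\Vol(\cS_N)\,p_N\,\E\big[|\det(\nabla^2_\sph H_N(\bsig)-\ii\eta I)|\,1_\cE\big].
\]
The Kac--Rice formula \cite[Theorems 6.2 and 6.4]{AW09} expresses the expected number of critical points satisfying an open condition as an integral over $\cS_N$. The integrand is the density of the gradient at zero, times the conditional expectation, given zero gradient, of the absolute Hessian determinant on that condition. By Lemma~\ref{lem:laws} the integrand is constant and the conditioning has no effect, so
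\begin{equation}\label{eq:KR}
\E|\Crt_N^{\rm tot}|=\KR_0(\Omega),\qquad\E|\Crt_N^{{\rm bad},\eps}|=\KR_0(\cB_\eps).
\end{equation}

Put $\theta_s=\lambda_s/\sqrt{\xi'_s}$. By \eqref{eq:hessian} and Lemma~\ref{lem:laws},
\[
\sqrt N\,D(\vec\theta\,)^{1/2}\big(\nabla^2_\sph H_N(\bsig)-\ii\eta I\big)D(\vec\theta\,)^{1/2}=Z_\vn-\sqrt N\,D(\vec Y+\ii\eta\vec\theta\,),
\]
where $Z_\vn$ has the law above and is independent of $\vec Y$. If $\mathbb S^m$ denotes the unit sphere of dimension $m$, Stirling's formula gives
\[
\Vol(\cS_N)\,p_N\prod_s(\sqrt N\theta_s)^{-n_s}=\prod_s\frac{\Vol(\mathbb S^{n_s})}{(2\pi)^{n_s/2}}=\frac{e^{o(N)}}{\sqrt{\vn!}}.
\]
Inserting the density of $\vec Y$, we obtain
\begin{equation}\label{eq:KRint}
\KR_\eta(\cE)=\frac{e^{o(N)}}{\sqrt{\vn!}}\int_{\R^r}\E\Big[\big|\det\big(Z_\vn-\sqrt ND(\vy+\ii\eta\vec\theta\,)\big)\big|\,1_\cE\,\Big|\,\vec Y=\vy\Big]\,e^{-\frac N2\la\vy,(I+B)^{-1}\vy\ra}\,\de\vy.
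\end{equation}
For admissible $\vt$, define
\[
\phi_\vt(\vy)=\frac12\Big(-\sum_s\lambda_s\log t_s+\big\la\vy,\big[(T^{-1}+B)^{-1}-(I+B)^{-1}\big]\vy\big\ra\Big).
\]
If all $t_s<1$, the quadratic form here is negative definite, because $T^{-1}+B\succ I+B\succ0$.

\begin{corollary}\label{cor:bound}
For any finite set $\mathcal T$ of admissible vectors there is a constant $C_{\mathcal T}$ such that, for all $\eta\ge0$,
\[
\KR_\eta(\cE)\le e^{C_{\mathcal T}\eta^2N+o(N)}\int_{\R^r}\exp\Big(N\min_{\vt\in\mathcal T}\phi_\vt(\vy)\Big)\,\P[\cE\mid\vec Y=\vy\,]^{1/2}\,\de\vy.
\]
\end{corollary}

\begin{proof}
The terms on the left of \eqref{eq:mehler2} are nonnegative, so each is at most the sum. Hence for fixed admissible $\vt$, uniformly in $\vy$ and $\eta$,
\begin{equation}\label{eq:pointwise}
\Big(\frac1{\vn!}\,\E\big|\det\big(Z_\vn-\sqrt ND(\vy+\ii\eta\vec\theta\,)\big)\big|^2\Big)^{1/2}e^{-\frac N2\la\vy,(I+B)^{-1}\vy\ra}\le e^{N\phi_\vt(\vy)+C_\vt\,\eta^2N+o(N)}.
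\end{equation}
Now apply the Cauchy--Schwarz inequality to the conditional expectation in \eqref{eq:KRint}.
\end{proof}

\section{The Annealed Complexity}\label{sec:annealed}

In this section we prove Theorem~\ref{thm:annealed} by choosing $\vt$ in Corollary~\ref{cor:bound}.

\subsection{Critical Points That Are Not Good}

By \eqref{eq:KR}, part (b) of Theorem~\ref{thm:annealed} is the case $\eta=0$ of the following estimate.

\begin{proposition}\label{prop:bad}
Let $\xi$ be strictly super-solvable and $\eps>0$. There are $c,C'>0$, independent of $\eta$, such that $\KR_\eta(\cB_\eps)\le e^{-cN+C'\eta^2N}$ for all $\eta\ge0$ and large $N$.
\end{proposition}

\begin{proof}
Since $I\succ B$, all $\vt$ near $\vec1$ are admissible. We have $\phi_{\vec1}\equiv0$ and
\begin{equation}\label{eq:derivative}
\partial_{t_s}\phi_\vt(\vy)\big|_{\vt=\vec1}=\tfrac12(w_s^2-\lambda_s),\qquad\text{where }\vec w=(I+B)^{-1}\vy.
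\end{equation}
By \eqref{eq:yDelta}, these $r$ derivatives vanish simultaneously only at the $2^r$ points $\vy(\vD)$. Let $U$ be the union of the open $\delta$-balls around these points, with $\delta$ small depending on $\eps$. We split the integral in Corollary~\ref{cor:bound} into three regions.

On $U$ we use $\vt=\vec1$. Condition on $\vec Y=\vy$ with $\|\vy-\vy(\vD)\|<\delta$. The radial derivative is then within $C\delta$ of $\vec x(\vD)$. By Lemma~\ref{lem:laws}(c), $H_N(\bsig)/N$ and $\vec R(\bG^{(1)},\bsig)$ are Gaussian, with means within $C\delta$ of $E(\vD)$ and $\vec R(\vD)$ and with variances $O(1/N)$. The Hessian is within $C\delta$ of $M_\vD$ in operator norm, and $M_\vD$ is independent of $\vec Y$. Together with Lemma~\ref{lem:spectrum}, this gives $\P[\cB_\eps\mid\vec Y=\vy\,]\le e^{-cN}$ uniformly on $U$.

Outside a large closed ball we use $\vt=\frac12\vec1$, for which $\phi_\vt(\vy)\le-1-c\|\vy\|^2$ there.

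The remaining region is compact and contains no $\vy(\vD)$. By \eqref{eq:derivative}, each of its points has an admissible $\vt$ with $\phi_\vt<0$ at that point, and hence nearby. By compactness, finitely many $\vt$ suffice to make $\min_\vt\phi_\vt\le-c$ on the whole region.

With $\mathcal T$ consisting of all these vectors, each region contributes an exponentially small amount to the integral.
\end{proof}

\subsection{The Total Complexity}\label{subsec:total}

It remains to show that $\frac1N\log\E|\Crt_N^{\rm tot}|\to\Sigma=\Sigma(\xi)$, since parts (a) and (c) then follow from \eqref{eq:Sigma}. Let $\vec a$ be a minimizer in \eqref{eq:Sigma}.

\begin{proof}[Proof of the upper bound]
For $\delta\in(0,1)$ take $t_s=(1-\delta)/a_s$. This vector is admissible and has all $t_s<1$. So $\phi_\vt$ is the sum of $\Sigma-\frac12\log(1-\delta)$ and a negative definite quadratic form. Apply Corollary~\ref{cor:bound} with $\mathcal T=\{\vt\,\}$ and $\eta=0$, and let $\delta\to0$ after $N\to\infty$.
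\end{proof}

\begin{proof}[Proof of the lower bound]
There is always a critical point, so we may assume $\Sigma>0$. Define
\[
g_\vn(\vy)=\frac{|\E\det(Z_\vn-D(\vy))|}{\sqrt{\vn!}}\,e^{-\frac12\la\vy,(I+B)^{-1}\vy\ra}.
\]
By \eqref{eq:KRint} and Jensen's inequality, $\E|\Crt_N^{\rm tot}|\ge e^{o(N)}\int g_\vn$. By \eqref{eq:pointwise}, with $\vt$ as in the upper bound, $\sup g_\vn\le e^{N\Sigma+o(N)}$. Since $\int g_\vn\ge\int g_\vn^2/\sup g_\vn$, it suffices to prove
\begin{equation}\label{eq:L2}
\int g_\vn^2\ge e^{2N\Sigma-o(N)}.
\end{equation}

\emph{Step 1: reduction to closed walks.} For small $\vt$, integrate \eqref{eq:mehler1} with $\vec q=0$ against $e^{-\la\vy,(I+B)^{-1}\vy\ra}$. The identity $(I+B)^{-1}-(T^{-1}+B)^{-1}=(I+TB)^{-1}(I-T)(I+B)^{-1}$ gives
\[
\sum_\vn\vt^{\,\vn}\int g_\vn^2=\pi^{r/2}\det(I+B)^{1/2}\prod_s(1-t_s)^{-1/2}\exp\Big(\sum_{k\ge1}\frac{\tr(TB)^k}{2k}\Big).
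\]
All the power series on the right have nonnegative coefficients, and the coefficient of $t^j$ in $(1-t)^{-1/2}$ is at least $1/(2j+1)$. Hence for every $1\le k\le N$,
\begin{equation}\label{eq:walks}
\int g_\vn^2\ge\frac1{CN^{r+1}}\sum B_{s_1,s_2}B_{s_2,s_3}\cdots B_{s_k,s_1},
\end{equation}
where the sum is over words $(s_1,\dots,s_k)$ in which each letter $s$ occurs at most $n_s$ times.

\emph{Step 2: optimality of $\vec a$.} As $\Sigma>0$, some $a_s$ exceeds $1$. The smallest eigenvalue of $\diag(\vec a)-B$ is then $0$, since otherwise this $a_s$ could be decreased. By non-degeneracy $B$ has positive entries. The Perron--Frobenius theorem shows that the eigenvalue is simple, with a positive eigenvector $\vec p$. So it is a smooth function of $\vec a$, with gradient proportional to $(p_s^2)_s$. If $a_s>1$, we can decrease $a_s$ and increase any other $a_{s'}$ while keeping the eigenvalue at $0$. Minimality then gives $\lambda_s/(a_sp_s^2)\le\lambda_{s'}/(a_{s'}p_{s'}^2)$. After rescaling $\vec p$, the numbers $\nu_s=a_sp_s^2$ therefore satisfy $\nu_s\le\lambda_s$, with equality whenever $a_s>1$. In particular $\sum_s\nu_s\log a_s=2\Sigma$.

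\emph{Step 3: a Markov chain.} The matrix $\Pi_{s,s'}=B_{s,s'}p_{s'}/(a_sp_s)$ is stochastic, has positive entries, and is reversible with respect to $\vec\nu$. Moreover
\[
B_{s_1,s_2}\cdots B_{s_k,s_1}=a_{s_1}\cdots a_{s_k}\;\Pi_{s_1,s_2}\cdots\Pi_{s_k,s_1}.
\]
Fix $\delta\in(0,1)$ and let $k=\lfloor(1-\delta)N\sum_s\nu_s\rfloor$. By the ergodic theorem, with probability tending to $1$ the first $k$ states of this chain contain each $s$ exactly $(1-\delta)\nu_sN+o(N)\le n_s$ times. The closing factor $\Pi_{s_k,s_1}$ is bounded below. So the sum in \eqref{eq:walks} is at least $e^{2(1-\delta)N\Sigma-o(N)}$. Letting $\delta\to0$ proves \eqref{eq:L2}.
\end{proof}

\section{From Kac--Rice Integrals to Approximate Critical Points}\label{sec:approx}

From now on $\xi$ is strictly super-solvable. This section proves the following statement.

\begin{proposition}\label{prop:approx}
For every $\ups>0$ there is $\eps>0$ such that, with probability $1-e^{-cN}$, all $\eps$-critical points are $\ups$-good.
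\end{proposition}

It follows from a first moment bound in which the small parameter $\eta$ costs only a factor $e^{C\eta N}$.

\begin{lemma}\label{lem:volume}
There is a constant $C$ such that for all $\ups\in(0,1]$ and $0<\eta\le\ups/C$,
\[
\P\big[K_N\text{ holds and some $\eta^4$-critical point is not $2\ups$-good}\big]\le e^{C\eta N}\,\KR_\eta(\cB_\ups).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
By Proposition~\ref{prop:bad}, the right side in Lemma~\ref{lem:volume} is at most $e^{(-c+C\eta+C'\eta^2)N}$, with $c$ and $C'$ independent of $\eta$. Choose $\eta$ small, put $\eps=\eta^4$, and rename $2\ups$ as $\ups$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:volume}]
Put $\rho=\eta^3\sqrt N$ and $\rho'=(1+(L+1)\eta)\rho$, and let $V(\rho)$ be the volume of a ball of radius $\rho$ in $\R^n$. Consider
\[
J=\int_{\cS_N}\big|\det(\nabla^2_\sph H_N(\bsig)-\ii\eta I)\big|\;1\{\bsig\text{ is not $\ups$-good}\}\;1\{\|\nabla_\sph H_N(\bsig)\|\le\rho'\}\,\de\bsig.
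\]
By Lemma~\ref{lem:laws}, the gradient is independent of the first two factors and has density at most $p_N$. Therefore
\begin{equation}\label{eq:EJ}
\E J\le V(\rho')\,\KR_\eta(\cB_\ups).
\end{equation}

Now suppose that $K_N$ holds and that $\bx$ is $\eta^4$-critical but not $2\ups$-good. Let $M=\nabla^2_\sph H_N(\bx)$. The ellipsoid
\[
\mathcal O=\{\bw\in T_{\bx}\cS_N:\|M\bw\|^2+\eta^2\|\bw\|^2\le\rho^2\}
\]
has volume $V(\rho)/|\det(M-\ii\eta I)|$, and its points satisfy $\|\bw\|\le\eta^2\sqrt N$. For $\bw\in\mathcal O$, let $\bsig=\exp_{\bx}(\bw)$. Applying Lemma~\ref{lem:smooth} along the geodesic from $\bx$ to $\bsig$ gives three facts.
\begin{enumerate}[label=(\roman*)]
\item By Taylor's theorem, $\|\nabla_\sph H_N(\bsig)\|\le\|\nabla_\sph H_N(\bx)\|+\|M\bw\|+L\|\bw\|^2/\sqrt N\le\rho'$.
\item The point $\bsig$ is not $\ups$-good, because $L\eta^2\le\ups$.
\item The ordered eigenvalues of $\nabla^2_\sph H_N(\bsig)$ are within $L\eta^2$ of those of $M$. Since $u\mapsto\log|u-\ii\eta|$ is $1/\eta$-Lipschitz on $\R$, it follows that $|\det(\nabla^2_\sph H_N(\bsig)-\ii\eta I)|\ge e^{-L\eta N}|\det(M-\ii\eta I)|$.
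\end{enumerate}
The exponential map is injective on $\mathcal O$. Its Jacobian is $\prod_s(\sin\alpha_s/\alpha_s)^{n_s-1}$ with $\alpha_s=\|\bw_s\|/\sqrt{\lambda_sN}\le C\eta^2$, and so is at least $e^{-C\eta N}$. When we restrict the integral $J$ to $\exp_{\bx}(\mathcal O)$, the determinant cancels against the volume, leaving
\[
J\ge e^{-C\eta N}V(\rho).
\]
Finally $V(\rho')\le e^{(L+1)\eta N}V(\rho)$, so Markov's inequality and \eqref{eq:EJ} complete the proof.
\end{proof}

\begin{corollary}\label{cor:nondeg}
There is $\delta=\delta(\vec\lambda,\xi)>0$ such that, with probability $1-e^{-cN}$, every $\delta$-critical point $\bx$ has $R_s(\bG^{(1)},\bx)\ne0$ for all $s$, and $\nabla^2_\sph H_N(\bx)$ has no eigenvalue in $[-\delta,\delta]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:gap}, the distance $d$ from $0$ to $\bigcup_\vD S(\vD)$ is positive. Apply Proposition~\ref{prop:approx} with $\ups$ smaller than $d/2$ and than every $|R_s(\vD)|$, and take $\delta=\min(\eps,d/2)$.
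\end{proof}

\section{Counting and Locating the Critical Points}\label{sec:locate}

In this section we prove Theorem~\ref{thm:landscape}. Say that $\bx\in\cS_N$ has \textbf{type} $\vD$ if $\sgn R_s(\bG^{(1)},\bx)=\Delta_s$ for all $s$.

\begin{proposition}\label{prop:count}
With probability $1-e^{-cN}$, $H_N$ has exactly one critical point $\bx_\vD$ of each type $\vD$ and no other critical points. The Hessian at $\bx_\vD$ has exactly $\sum_{s:\Delta_s=-1}n_s$ positive eigenvalues.
\end{proposition}

\begin{proof}
For $\tau\in[0,1]$ let $H^\tau=H_{N,1}+\tau\sum_{k\ge2}H_{N,k}$. This is a model of the same form, with the same $\Gamma^{(1)}$ and $\bG^{(1)}$. Its mixture $\xi_\tau$ is strictly super-solvable, because
\[
\diag(\xi_\tau')-\xi_\tau''=(1-\tau^2)\diag\big((\lambda_s\gamma_s^2)_s\big)+\tau^2\big(\diag(\xi')-\xi''\big)\succ0.
\]
Corollary~\ref{cor:nondeg} used only positivity of $\Gamma^{(1)}$, so it provides a constant $\delta_\tau>0$ for every $\tau\in[0,1]$. Cover $[0,1]$ by finitely many of the intervals $\{\tau':|\tau'-\tau|<\delta_\tau/L\}$. With probability $1-e^{-cN}$, the event $K_N$ holds and the conclusion of the corollary holds at each of their centers.

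If $\tau'$ lies in the interval centered at $\tau$, then by Lemma~\ref{lem:smooth} each critical point of $H^{\tau'}$ is $\delta_\tau$-critical for $H^\tau$, and the two Hessians there differ by less than $\delta_\tau$. So for all $\tau\in[0,1]$ simultaneously, each critical point of $H^\tau$ has a type and an invertible Hessian.

By the implicit function theorem, the compact set $\{(\tau,\bx):\nabla_\sph H^\tau(\bx)=0\}$ is thus a finite covering of $[0,1]$. In other words, it is a disjoint union of graphs of continuous paths $\tau\mapsto\bx(\tau)$. The type and the number of positive Hessian eigenvalues are constant along each path. At $\tau=0$ the function is linear, and its critical points are
\[
\bx_s=\Delta_s\sqrt{\lambda_sN}\;\bG^{(1)}_s/\|\bG^{(1)}_s\|,\qquad\vD\in\{-1,1\}^r.
\]
This point has type $\vD$, and its Hessian is a positive multiple of $-\Delta_sI$ on the $n_s$ tangent directions of species $s$.
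\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:landscape}]
Let $\delta$ be as in Corollary~\ref{cor:nondeg}. Take $\eps_0\le\delta$ small, and in particular smaller than every $|R_s(\vD)|/2$. We work on the intersection of $K_N$ with the events of Propositions~\ref{prop:approx} and~\ref{prop:count} and Corollary~\ref{cor:nondeg}.

Proposition~\ref{prop:count} gives the $2^r$ critical points and part (b). Each critical point is $\ups$-good, and a $(\ups,\vD)$-good point has type $\vD$. Hence $\bx_\vD$ is the unique $(\ups,\vD)$-good critical point. For two distinct critical points, some overlap $R_s(\bG^{(1)},\cdot)$ differs by at least $|R_s(\vD)|$. As $\|\bG^{(1)}\|\le C\sqrt N$, their distance is at least $\sqrt N/C$.

For (a), let $\bx$ be $\eps$-critical with $\eps\le\delta$. Its Hessian eigenvalues have absolute values in $[\delta,L]$. Run the Newton flow
\[
\dot\bx(u)=-\big(\nabla^2_\sph H_N(\bx(u))\big)^{-1}\nabla_\sph H_N(\bx(u)),\qquad\bx(0)=\bx.
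\]
Along it, $\|\nabla_\sph H_N(\bx(u))\|=e^{-u}\|\nabla_\sph H_N(\bx)\|$. So the flow stays in the compact set of $\delta$-critical points, exists for all time, and has speed at most $e^{-u}\eps\sqrt N/\delta$. It therefore converges to a critical point within distance $\eps\sqrt N/\delta$ of $\bx$.

For (c), let $\bx$ be an $\eps$-ground state. Moving to $\exp_{\bx}(\nabla_\sph H_N(\bx)/L)$ increases $H_N$ by at least $\|\nabla_\sph H_N(\bx)\|^2/(2L)$, so $\bx$ is $\sqrt{2L\eps}$-critical. If $\sqrt{2L\eps_0}\le\delta$, the previous paragraph places $\bx$ within $C\sqrt{\eps N}$ of some $\bx_\vD$. Comparing the energies of $\bx$, $\bx_\vD$ and $\bx_{\vec1}$ gives $E(\vD)\ge E(\vec1)-2\ups-C\sqrt\eps$. On the other hand, $E(\vD)\le E(\vec1)-2\min_s\sqrt{\lambda_s\xi'_s}$ whenever $\vD\ne\vec1$. For small $\eps_0$ this forces $\vD=\vec1$.
\end{proof}

\end{document}
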